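# Two-dimensional Gibbsian point processes: orientational order forces infinite viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Gibbsian systems of rigid particles with a finite-range pair potential which is invariant under Euclidean motions. Hard cores are allowed, and positions and orientations may be coupled. The Mermin–Wagner argument does not apply to the rotations of such a system. We show that in the plane they can be broken only if the shear viscosity is infinite: if the autocorrelation of the shear stress decays at least like $(\log t)/t$, there is no long-range orientational order. This follows from a criterion valid for every continuous symmetry in every dimension. The proof combines Chebyshev polynomials with a martingale argument. We also show that certain polydisperse gases of hard needles have a finite nematic susceptibility at every activity.

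## 1 Introduction

A basic question about Gibbs measures is which symmetries of the interaction they inherit (see [G]). In two dimensions the theorem of Mermin and Wagner [MW], in the form given by Dobrushin and Shlosman [DS], forbids the breaking of continuous internal symmetries. Fröhlich and Pfister [FP] treated particles in the continuum, including translations. Ioffe, Shlosman and Velenik [ISV] removed the smoothness assumptions on the lattice. Richthammer did so in the continuum, first for spin symmetries of potentials of the form $JV+K$ [R05], and then for translations, including hard cores [R07, R09].

These results leave out the rotations of the plane. Rotations are the relevant symmetry for hard disks, and also for rods, whose interaction is invariant only under joint rotations of positions and orientations. Here no unconditional theorem can be expected. Mermin [M] observed that a harmonic crystal has orientational order, and such order has been proved for models with restricted defects [MR, HMR]. A *liquid*, on the other hand, is believed to have at most algebraically decaying orientational correlations (see [H]). Straley [S] found that the Bogoliubov inequality does not give this for rods, and for hard needles the evidence is numerical [FE, V]. Gruber, Martin and Oguey [GMO] derive Euclidean invariance from clustering assumptions on the state. Such assumptions do not fit a nematic or hexatic liquid, whose orientational correlations decay very slowly.

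We prove a Mermin–Wagner theorem for rotations in which "liquid" has its mechanical meaning: shear stress relaxes. The hypothesis concerns the time autocorrelation of one observable, the torque in a Couette viscometer. Nothing is assumed about uniqueness, mixing or equal-time correlations, and the activity is arbitrary. The viscosity is taken with respect to a reversible stochastic dynamics, and it may diverge logarithmically. We do not verify the hypothesis for dense needles of equal length, so that case remains open. For a family of polydisperse needles we exclude the nematic phase by a different argument, without any dynamical hypothesis.

Deforming a symmetry in a shell is the common device of the papers above. The use of Chebyshev polynomials to trade time $R^2$ for distance $R$ goes back to Carne [C]. It was combined with products of local projections by Gosset and Huang [GH], and applied to dynamical exponents in [MSW]. Lemma 3 below is the detectability lemma of [AALV], with the proof from [AAV]. Our torque for hard cores is of Widom's insertion type [W]. The new step is to apply these tools to the stress, and thereby to remove the elastic cost which defeats the classical argument.

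Section 2 states the results and Section 3 contains the definitions. In Section 4 the two main theorems are deduced from three lemmas, which are proved in Section 5. Section 6 deals with the needles.

## 2 The Result

Let $\mu$ be a Gibbs measure in $\mathbb R^d$ and $(g_t)$ a continuous symmetry of the potential. We apply $g_t$ inside the ball of radius $2R$, do nothing outside the ball of radius $3R$, and interpolate in between. The derivative of the energy along this *twist* is the *torque* $S_R$. Let
$$c_R(n)=\mu(S_R\,W^nS_R)\ \ge 0$$
be its autocorrelation after $n$ sweeps of the stationary heat-bath chain $W$. We put
$$m_R=\frac1{R^4}\sum_{0\le n<R^2}(n+1)\,c_R(n).$$

For rotations of the plane the twist is a circular Couette flow, and $S_R$ is a weighted integral of the shear stress over an annulus. The *shear relaxation modulus* and the Green–Kubo *viscosity* at scale $R$ are
$$G_R(n)=R^{-2}c_R(n),\qquad \eta_R=\sum_{0\le n<R^2}G_R(n).$$
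Note that $m_R\le\eta_R$. Throughout, $R_k=4^k$, and sums over $k$ start at a value $k_0$ depending only on $d$.

**Theorem 1.** *Let $d=2$, and let $\mu$ be a Gibbs measure for an admissible potential at any activity. Suppose that $\sum_k 1/m_{R_k}=\infty$. This holds in particular if*
$$\eta_R=O(\log R),\qquad\text{or if}\qquad G_R(n)\le C\,\frac{\log(2+n)}{1+n}\quad\text{for all }R\text{ and all }n<R^2 .$$
*Then almost every extremal component of $\mu$ is invariant under all rotations about the origin.*

Thus every planar state with long-range orientational order satisfies $\sum_k1/\eta_{R_k}<\infty$. Admissible potentials include hard disks, needles, ellipses and polygons, and square wells around a hard disk.

The following heuristics, which are not used in the proofs, explain the hypothesis. In a solid $G_R(n)$ stays of order one up to times of order $R^2$. In a nematic or hexatic liquid the stress contains a term quadratic in the gradient of the orientation. Diffusive relaxation of this term gives $G_R(n)\approx1/n$, which is within the range of the theorem. For the dynamics of these phases see [ZHN].

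Theorem 1 is a case of the following criterion. It also covers other local dynamics, such as the Metropolis dynamics of particles with a hard core. For these, $\Gamma_R$ denotes the Green–Kubo friction of the twist, defined in (3.4).

**Theorem 2.** *Let $d\ge2$, let $\mu$ be a Gibbs measure for an admissible potential, and let $(g_t)$ be a continuous symmetry. Choose a twist at each scale $R_k$. Let $M_k=m_{R_k}$, or let $M_k=R_k^{-2}\Gamma_{R_k}$ for a local dynamics with constant $K$.*

*Let $k_0\le j<n$, and let $F,H$ be bounded functions depending on $\{|x|<R_j\}$ and $\{|x|\ge R_n\}$ respectively. Then*
$$\Big|\frac{d}{dt}\Big|_{t=0}\mu\big((F\circ g_t)\,H\big)\Big|\ \le\ C\,\|F\|_2\,\|H\|_\infty\Big(\sum_{k=j}^{n-1}\frac1{M_k}\Big)^{-1/2},\tag{2.1}$$
*where $C$ depends only on $d$ and $K$. If $\sum_k1/M_k=\infty$, then almost every extremal component of $\mu$ is invariant under every $g_t$.*

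If $F\circ g_t=e^{i\ell t}F$, as for the nematic and hexatic order parameters, the left side of (2.1) is $|\ell|\,|\mu(FH)|$. So (2.1) is a bound on orientational correlations.

The classical argument corresponds to the estimate $m_R\le c_R(0)$, which ignores relaxation. For smooth potentials in the plane, $c_R(0)$ is bounded for spin rotations and translations, but is of order $R^2$ for rotations of space.

For translations in $d=3$, Theorem 2 says that symmetry breaking requires a friction growing faster than $R^2$. In particular, a state whose friction is only that of an interface, proportional to the area, cannot have a localised interface. This is a version, for general potentials, of the prediction of capillary wave theory [BLS].

Our last result concerns non-intersecting segments in the plane with centre $x$, direction $\sigma$ and length $\ell$.

**Theorem 3.** *Let $0<a\le2$, and let $P(\varepsilon)$ be the pressure of hard needles with activity measure*
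$$z\,\ell^{a-1}e^{-\ell}\;e^{\varepsilon(2-a+\ell)\cos2\sigma}\,dx\,d\ell\,d\sigma .$$
*Then $|P(\varepsilon)-P(0)|\le C_a\,z\,\varepsilon^2$ for all $z>0$ and $|\varepsilon|\le\frac14$.*

The weight $2-a+\ell$ is positive, so $\varepsilon$ is an aligning field. Hence the corresponding spontaneous nematic order vanishes and the susceptibility is finite at every activity. The case $a=1$ is that of exponentially distributed lengths.

## 3 The Setting

### 3.1 Particles and Gibbs measures

A particle is an element $p=(x_p,\sigma_p)$ of the group $E=\mathbb R^d\rtimes SO(d)$ of proper motions, with Haar measure $dp$. A configuration $Y$ is a locally finite subset of $E$. A measurable function *depends on* $A\subset\mathbb R^d$ if it is determined by the particles with position in $A$. It is *local* if $A$ can be taken bounded.

Let $U(p,q)=U_0(p^{-1}q)\in\,]-\infty,\infty]$ be a symmetric measurable pair potential, with the temperature absorbed in $U$. Put $f=e^{-U}-1$. We call $U$ *admissible* if the following hold.

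* **(U1)** $U(p,q)=0$ whenever $|x_p-x_q|\ge1$.
* **(U2)** Either $U\ge0$, or $U$ is bounded below and has a hard core: there is $r_0>0$ with $U(p,q)=\infty$ whenever $|x_p-x_q|<r_0$.
* **(U3)** $e^{-U_0}-1$ has bounded variation on $E$, i.e. its distributional derivatives are finite measures.

Fix $z>0$. For bounded $\Lambda\subset\mathbb R^d$, the kernel $\gamma_\Lambda$ resamples the particles in $\Lambda$. It uses the Poisson process of intensity $z\,dp$, weighted by the Boltzmann factor of all pairs meeting $\Lambda$.

A *Gibbs measure* is a probability measure $\mu$ which gives no weight to configurations containing a pair of infinite energy, and which satisfies $\mu\gamma_\Lambda=\mu$ for all $\Lambda$. Its *extremal components* are its conditional distributions given the tail $\sigma$-algebra. Norms and scalar products refer to $L^2(\mu)$.

By (U1) and (U2) there is a constant $\zeta$ such that
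$$\lambda(p,Y):=z\prod_{q\in Y}\big(1+f(p,q)\big)\le\zeta$$
for all configurations $Y$ without pairs of infinite energy. Consequently the intensity of $\mu$ is at most $\zeta\,dp$.

### 3.2 Symmetries, twists and torque

A *continuous symmetry* is a smooth flow $(g_t)$ on $E$ which preserves $dp$ and $U$ and acts on positions by rigid motions. Examples are translations, rotations of space, and rotations of the orientations alone when these preserve $U$.

A *twist at scale $R$* is a smooth flow $(\Theta_t)$ on $E$ which preserves $dp$, and whose vector field $X$ agrees with that of $(g_t)$ on $\{|x|\le2R\}$ and vanishes on $\{|x|\ge3R\}$.

For rotations of the plane we fix a smooth function $\psi$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty[$. Then $\Theta_t$ rotates each particle $p$, together with its orientation, about the origin by the angle $t\psi(|x_p|/R)$. For translations one may take a divergence-free interpolating field.

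By (U3), $\tau=(X_p+X_q)f$ is a signed measure on $E\times E$. By (U1) and the invariance of $U$, it is finite and concentrated on pairs with both positions in
$$A_R=\{2R-2\le|x|\le3R+2\}.$$
The *torque* is
$$S_R(Y)=-\frac12\int\lambda(p,Y)\,\lambda(q,Y)\;\tau(dp,dq).\tag{3.1}$$
It is bounded and depends on $\{2R-3\le|x|\le3R+3\}$.

If $U$ is smooth, then $-\tau=e^{-U}(X_p+X_q)U\,dp\,dq$. So (3.1) is the derivative of the energy along the twist, measured by inserting a test pair. Unlike the derivative of the energy itself, it makes sense for hard cores.

### 3.3 Dynamics

For $j\in\mathbb Z^d$ let $b_j=j+[0,2[^d$. Then $P_j=\gamma_{b_j}$ is an orthogonal projection of $L^2(\mu)$. By (U1), $P_j$ and $P_{j'}$ commute if $|j-j'|_\infty\ge3$.

We colour $j$ by its class modulo $3\mathbb Z^d$. The product of all $P_j$ of one colour is again an orthogonal projection, and on a local function only finitely many factors act. Let $T$ be the product of these $3^d$ projections in a fixed order. The *heat-bath chain* is
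$$W=TT^*.\tag{3.2}$$
It resamples the colours one after another, forwards and then backwards. It is self-adjoint, and $0\le W\le1$.

A *local dynamics with constant $K$* is a $\mu$-reversible Markov process whose Dirichlet form satisfies
$$\mathcal E(F)\le K\sum_j\|F-P_jF\|_2^2\tag{3.3}$$
for all bounded local $F$.

Condition (3.3) holds if each block, at a bounded rate, performs a move which is reversible for $\gamma_{b_j}$. Indeed, the Markov operator $Q$ of such a move is a self-adjoint contraction with $QP_j=P_j$, so that $\langle F,(1-Q)F\rangle\le2\|F-P_jF\|_2^2$. With a hard core the number of particles in a block is bounded. Then (3.3) covers the birth-and-death dynamics, and the single-particle Metropolis dynamics with steps of length at most one.

The *friction* is
$$\Gamma_R=\sup_F\big\{2\mu(FS_R)-R^{-2}\mu(F^2)-\mathcal E(F)\big\},\tag{3.4}$$
where the supremum is over real bounded local $F$. By the variational formula for the resolvent, $\Gamma_R$ is at most the Green–Kubo integral
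$$\int_0^\infty e^{-t/R^2}\,\mathbb E\big[S_R(Y_0)S_R(Y_t)\big]\,dt$$
of the stationary process.

## 4 Proof of Theorems 1 and 2

### 4.1 The torque and its relaxation

Let $\rho=3^d(2\sqrt d+1)$, and let $k_0$ be the least integer with $4^{k_0}\ge4\rho$. In this subsection $R=R_k$ with $k\ge k_0$. First, the torque generates the symmetry.

**Lemma 1.** *Let $F,H$ be bounded functions depending on $\{|x|\le R+1\}$ and $\{|x|\ge4R\}$ respectively. Then*
$$\frac d{dt}\Big|_{t=0}\mu\big((F\circ g_t)H\big)=\mu(FHS_R).$$

The functions $F$ and $H$ do not see the shell between them. We may therefore let the torque relax there. A shell of width $R$ has room for as much relaxation as takes place in time $R^2$.

**Lemma 2.** *There is a bounded local function $\tilde S_R$ such that*
$$\mu(\Psi\tilde S_R)=\mu(\Psi S_R)\tag{4.1}$$
*for every bounded $\Psi$ depending on $\{|x|\le R+1\}\cup\{|x|\ge4R\}$, and*
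$$\|\tilde S_R\|_2^2\le C_d\,m_R.\tag{4.2}$$
*Moreover, for every local dynamics with constant $K$,*
$$\|\tilde S_R\|_2^2\le C_d(1+K)\,R^{-2}\,\Gamma_R.\tag{4.3}$$

For (4.3) we need the following estimate.

**Lemma 3.** *For every bounded local $F$,*
$$\sum_j\|TF-P_jTF\|_2^2\le25^d\,\big(\|F\|_2^2-\|TF\|_2^2\big).$$

### 4.2 Proof of Theorem 2

Let $D$ be the derivative in (2.1). For $j\le k\le n$ put $F_k=\gamma_{\{|x|<R_k\}}F$. By (U1), $F_k$ depends on $\{R_k\le|x|\le R_k+1\}$. The $F_k$ form a reverse martingale, so
$$\sum_{k=j}^{n-1}\|F_k-F_{k+1}\|_2^2\le\|F\|_2^2.\tag{4.4}$$

Fix $k$ with $j\le k<n$. The image of $\mu$ under $g_t$ is a Gibbs measure. For small $t$, the function $H\circ g_{-t}$ depends on $\{|x|\ge R_k\}$. Hence
$$\mu\big((F\circ g_t)H\big)=\mu\big((F_k\circ g_t)H\big)$$
for small $t$. By Lemma 1 and (4.1), $D$ exists and
$$D=\mu(F_kH\tilde S_{R_k}).$$

The product $F_{k+1}H$ depends on $\{|x|\ge4R_k\}$. We apply Lemma 1 to the pair of functions $1$ and $F_{k+1}H$, and then use (4.1). This gives $\mu(F_{k+1}H\tilde S_{R_k})=0$. Subtracting, and using (4.2) or (4.3), we get
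$$|D|^2=\big|\mu\big((F_k-F_{k+1})H\tilde S_{R_k}\big)\big|^2\le C\,M_k\,\|H\|_\infty^2\,\|F_k-F_{k+1}\|_2^2 .$$
If some $M_k$ vanishes, then $D=0$. Otherwise we divide by $M_k$, sum over $k$ and use (4.4). This proves (2.1).

Now suppose that $\sum_k1/M_k=\infty$. If infinitely many $M_k$ vanish, or if the series has divergent tails, then (2.1) with $n\to\infty$ gives $D=0$ for every bounded local $F$ and every bounded tail function $H$. (Here and in the theorems, divergence of the series is understood as divergence of all its tails, with $1/0=\infty$.)

Replacing $F$ by $F\circ g_s$ shows that $t\mapsto\mu((F\circ g_t)H)$ has derivative zero everywhere. Hence $F\circ g_t$ and $F$ have the same conditional expectation given the tail $\sigma$-algebra.

We apply this for rational $t$ and a countable determining family of functions $F(Y)=\exp(-\sum_{p\in Y}h(p))$, with $h\ge0$ continuous and compactly supported. By continuity in $t$, almost every extremal component is invariant under every $g_t$. $\square$

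### 4.3 Proof of Theorem 1

Apply Theorem 2 with the Couette twist. Each of the two sufficient conditions gives $m_R=O(\log R)$. Thus $m_{R_k}=O(k)$, and the series diverges. $\square$

## 5 Proofs of the lemmas

### 5.1 The torque generates the symmetry: Lemma 1

In this proof $t$ is small, and constants may depend on $R$, $U$, $z$, the twist, $F$ and $H$. We have $F\circ g_t=F\circ\Theta_t$. Put
$$\Delta_t(p,q)=f(\Theta_{-t}p,\Theta_{-t}q)-f(p,q).$$
This vanishes unless both positions lie in $A_R$. We claim that
$$\sup_p\int|\Delta_t(p,q)|\,dq\le C|t|,\qquad t^{-1}\Delta_t\,dp\,dq\longrightarrow-\tau\quad\text{weakly as }t\to0.\tag{5.1}$$

For the first assertion substitute $q=pr$. Then $\Delta_t$ is the change of $e^{-U_0(r)}$ under the smooth measure-preserving isotopy
$$r\mapsto(\Theta_{-t}p)^{-1}\Theta_{-t}(pr).$$
Its velocity is bounded for $p$ and $r$ in compact sets, so the bound follows from (U3). For the second assertion, move the flow onto a smooth test function and differentiate. The first assertion extends the convergence to continuous test functions.

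We now condition on the configuration outside $\Lambda=\{|x|<4R\}$. The flow $\Theta_t$ preserves the Poisson process $\pi$ in $\Lambda$, and the particles which it moves do not interact with the outside. Therefore
$$\gamma_\Lambda(F\circ\Theta_t)=\frac1Z\int\pi(dY)\,F(Y)\,b(Y)\prod_{\{p,q\}\subset Y}\big(1+f(p,q)+\Delta_t(p,q)\big).$$
Here $b$ is the Boltzmann factor of the interaction with the outside, and $Z\ge\pi(\{\emptyset\})>0$ is the partition function.

We expand the product to first order in $\Delta_t$. Telescoping twice, the remainder is a sum over two distinct pairs $e,e'$ of terms of the form
$$\Delta_t(e)\,\Delta_t(e')\prod_{e''\ne e,e'}h(e''),$$
where each factor $h$ is either $1+f$ or $1+f+\Delta_t$.

If $|Y|=N$, the last product times $b(Y)$ is at most $C^N$. This is clear for $U\ge0$. With a hard core, the product vanishes unless all pairs other than $e,e'$ are at distance at least $r_0/2$. In that case each particle has boundedly many factors different from $1$.

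The pairs $e,e'$ share at most one particle. So by (5.1) the integral of $|\Delta_t(e)\Delta_t(e')|$ over the $N$ particles is at most $C^Nt^2$. Summing over the at most $N^4$ choices of pairs, and over $N$ with the Poisson weights, we see that the remainder is $O(t^2)$, uniformly in the outside configuration.

In the first-order term we use the Mecke formula for $\pi$. The function $F$ is unchanged when particles are added in $A_R$. The factors joining the two added particles $p,q$ to the other particles, together with $z^2$, give $\lambda(p,\cdot)\lambda(q,\cdot)$. Multiplying by $H$ and integrating over the outside, we obtain
$$\mu\big((F\circ g_t)H\big)-\mu(FH)=\frac12\iint\Delta_t(p,q)\,\varphi(p,q)\,dp\,dq+O(t^2),\tag{5.2}$$
where $\varphi(p,q)=\mu\big(FH\,\lambda(p,\cdot)\lambda(q,\cdot)\big)$.

Finally, $\varphi$ is continuous. Indeed, telescoping and the intensity bound give
$$\mu\big(|\lambda(p,\cdot)-\lambda(p',\cdot)|\big)\le C\int|f(p,r)-f(p',r)|\,dr,$$
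and the right side tends to $0$ as $p'\to p$. Dividing (5.2) by $t$ and using (5.1), the derivative equals $-\frac12\int\varphi\,d\tau=\mu(FHS_R)$. $\square$

### 5.2 Relaxation in a shell: Lemma 2

Let $N=\lfloor R/(4\rho)\rfloor\ge1$. Define a polynomial $q$ of degree $N-1$ by
$$q(\cos\theta)=\Big(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\Big)^2=\frac{1-\cos N\theta}{N^2(1-\cos\theta)} .$$
Then $q(1)=1$, and $0\le q(s)\le\min\{1,\,2N^{-2}(1-s)^{-1}\}$ for $0\le s\le1$. Since $N\ge R/(8\rho)$,
$$0\le q(s)\le\frac{C_d}{1+R^2(1-s)}\qquad(0\le s\le1).\tag{5.3}$$
With $V=T^*T$ we set
$$\tilde S_R=T^*q(W)S_R=q(V)\,T^*S_R .$$

*Proof of (4.1).* Suppose that a function depends on a set $A$. Then every $P_j$ with $b_j\cap A=\emptyset$ leaves it unchanged. The projection of one colour therefore uses only blocks in the $(2\sqrt d+1)$-neighbourhood of $A$, and the result depends on this neighbourhood. So $T$ and $T^*$ each enlarge the set of dependence by at most $\rho$.

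For $n<N$, the function $T^*W^nS_R$ is thus obtained from $S_R$ by finitely many $P_j$, whose blocks lie within distance $2N\rho\le R/2$ of $\{2R-3\le|x|\le3R+3\}$. These blocks miss $\{|x|\le R+1\}$ and $\{|x|\ge4R\}$. So each of these $P_j$ fixes $\Psi$. By self-adjointness,
$$\mu(\Psi\,T^*W^nS_R)=\mu(\Psi S_R).$$
The coefficients of $q$ add up to $q(1)=1$, which gives (4.1).

*Proof of (4.2).* Let $\nu$ be the spectral measure of $S_R$ for $W$, so that $c_R(n)=\int s^n\,\nu(ds)$. For $s\in[0,1]$ put
$$L(s)=\frac{R^2}{1+R^2(1-s)} .$$
If $n\le L(s)/2$, then $n<R^2$ and $s^n\ge1-n(1-s)\ge\frac12$. Hence
$$\sum_{0\le n<R^2}(n+1)s^n\ge\frac{L(s)^2}{16}.$$
Since $T^*$ is a contraction, (5.3) gives
$$\|\tilde S_R\|_2^2\le\int q^2\,d\nu\le C_d^2R^{-4}\int L^2\,d\nu\le16\,C_d^2\,m_R .$$

*Proof of (4.3).* Optimising over multiples of $F$ in (3.4) shows that
$$\mu(FS_R)^2\le\Gamma_R\,\big(R^{-2}\|F\|_2^2+\mathcal E(F)\big)$$
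for all real bounded local $F$. We take $F=T\Phi$ with $\Phi=q(V)\tilde S_R$. Then $\mu(FS_R)=\|\tilde S_R\|_2^2$. By (3.3) and Lemma 3,
$$\mathcal E(F)\le25^dK\,\langle\Phi,(1-V)\Phi\rangle .$$
As $0\le V\le1$, it follows that
$$\|\tilde S_R\|_2^4\le\Gamma_R\,\|\tilde S_R\|_2^2\,\sup_{0\le s\le1}q(s)^2\big(R^{-2}+25^dK(1-s)\big).$$
By (5.3), the supremum is at most $C(1+K)R^{-2}$, with $C$ depending only on $d$. $\square$

### 5.3 Energy after one sweep: Lemma 3

Choose a finite family containing all blocks which meet the $\rho$-neighbourhood of the set on which $F$ depends. Blocks outside this family contribute nothing to the sum.

Let $P^{(1)},\dots,P^{(m)}$ be the projections of the family, in the order in which they act in $TF$. Put
$$Q^{(i)}=1-P^{(i)},\qquad u_0=F,\qquad u_l=P^{(l)}u_{l-1},$$
so that $u_m=TF$. We have $Q^{(i)}u_i=0$.

Let $l>i$. If $P^{(l)}$ commutes with $P^{(i)}$, then $\|Q^{(i)}u_l\|_2\le\|Q^{(i)}u_{l-1}\|_2$. In any case,
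$$\|Q^{(i)}u_l\|_2\le\|Q^{(i)}u_{l-1}\|_2+\|Q^{(l)}u_{l-1}\|_2 .$$
So $\|Q^{(i)}u_m\|_2$ is at most the sum of $\|Q^{(l)}u_{l-1}\|_2$ over those $l$ for which $P^{(l)}$ does not commute with $P^{(i)}$. For each $i$ there are at most $5^d$ such $l$, and for each $l$ at most $5^d$ such $i$. The Cauchy–Schwarz inequality gives
$$\sum_i\|Q^{(i)}u_m\|_2^2\le25^d\sum_l\|Q^{(l)}u_{l-1}\|_2^2=25^d\big(\|u_0\|_2^2-\|u_m\|_2^2\big).\qquad\square$$

## 6 Proof of Theorem 3

We write a needle as $(x,y)$ with $y=\ell(\cos\sigma,\sin\sigma)$. For an integrable $w\ge0$ on $\mathbb R^2$, let $Z_\Lambda(w)$ be the grand canonical partition function of disjoint needles with centres in $\Lambda$ and activity measure $w(y)\,dx\,dy$.

The function $\Lambda\mapsto\log Z_\Lambda(w)$ is translation invariant and subadditive over disjoint sets. It lies between $0$ and $|\Lambda|\,\|w\|_1$. Tiling one parallelogram by translates of another, we see that $|\Lambda|^{-1}\log Z_\Lambda(w)$ converges along the dilations of any parallelogram. The limit $p(w)$ is the infimum over all parallelograms, so it does not depend on the shape.

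We need two properties of $p$. First, dropping the constraints on the additional needles gives
$$Z_\Lambda(w')\le Z_\Lambda(w)\,\exp\big(|\Lambda|\,\|(w'-w)_+\|_1\big).$$
Therefore
$$|p(w)-p(w')|\le\|w-w'\|_1.\tag{6.1}$$

Second, let $M$ be a linear map with $\det M=1$. The map $(x,y)\mapsto(Mx,My)$ preserves $dx\,dy$ and maps disjoint segments to disjoint segments. Hence $Z_\Lambda(w\circ M)=Z_{M\Lambda}(w)$, and
$$p(w\circ M)=p(w).\tag{6.2}$$

Now let
$$w(y)=z|y|^{a-2}e^{-|y|},\qquad h(y)=(2-a+\ell)\cos2\sigma .$$
Since $dy=\ell\,d\ell\,d\sigma$, we have $P(\varepsilon)=p(we^{\varepsilon h})$. Take $M=\operatorname{diag}(e^{-\varepsilon},e^{\varepsilon})$. Then $|My|=\ell\,(1-\varepsilon\cos2\sigma+O(\varepsilon^2))$, so
$$\log w(My)=\log w(y)+\varepsilon h(y)+O\big(\varepsilon^2(1+\ell)\big).$$
For $|\varepsilon|\le\frac14$, both $w\circ M$ and $we^{\varepsilon h}$ are at most $Cz\,\ell^{a-2}e^{-\ell/2}$. Thus
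$$\|w\circ M-we^{\varepsilon h}\|_1\le C_a\,z\,\varepsilon^2 .$$
Together with (6.1) and (6.2), this proves the theorem. $\square$
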